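\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\DP}{\textsc{Disjoint Paths}}
\newcommand{\fl}{\mathsf{fl}}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\off}{\mathsf{off}}
\newcommand{\lit}[1]{\langle #1\rangle}

\title{Disjoint Paths on Acyclic Digraphs of Bounded Genus\\ Admits a Polynomial Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \DP{} problem asks whether $k$ given pairs of vertices of a digraph can be connected by vertex-disjoint directed paths. It is $\mathsf{W}[1]$-hard on acyclic digraphs, and on planar graphs it has no polynomial kernel unless $\mathsf{coNP}\subseteq\mathsf{NP}/\mathsf{poly}$. We prove that it has a polynomial kernel on digraphs that are both planar and acyclic, where the best known kernel had size $2^{\Oh(k\log k)}$. More generally, we give a deterministic kernel of size $(k+g)^{\Oh(1)}$ for acyclic digraphs embedded in a surface of Euler genus~$g$. The underlying compression records all routable pairings of the terminals at once.
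\end{abstract}

\section{Introduction}

An instance of \DP{} consists of a digraph $D$ and $k$ pairs $(s_1,t_1),\dots,(s_k,t_k)$ of its vertices, the \emph{terminals}. A solution is a family of vertex-disjoint directed paths, the $i$-th of which leads from $s_i$ to $t_i$. The problem is $\mathsf{NP}$-hard already for $k=2$~\cite{FHW}, but there are two classical cases in which it can be solved in time $n^{\Oh(k)}$. One is that of directed acyclic graphs (DAGs), due to Fortune, Hopcroft, and Wyllie~\cite{FHW}, where Slivkins~\cite{Slivkins} later proved $\mathsf{W}[1]$-hardness. The other is that of planar digraphs, due to Schrijver~\cite{Schrijver}, where Cygan, Marx, Pilipczuk, and Pilipczuk~\cite{CMPP} later proved fixed-parameter tractability.

The problem stays $\mathsf{NP}$-hard in the intersection of the two classes. Amiri, Golshani, Kreutzer, and Siebertz~\cite{AGKS} showed this even for upward planar digraphs, for which they also gave an algorithm with parameter dependency $2^{\Oh(k\log k)}$. Pilipczuk, Stamoulis, and W\l{}odarczyk~\cite{PSW} obtained the same dependency for all planar DAGs, as a consequence of their algorithm for disjoint shortest paths.

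We study preprocessing. A \emph{kernel} is a polynomial-time algorithm that replaces an instance with an equivalent one of size bounded by a function of the parameter. Bodlaender, Thomass\'e, and Yeo~\cite{BTY} asked whether \DP{} has a kernel of polynomial size on undirected planar graphs. W\l{}odarczyk and Zehavi~\cite{WZ} showed that it does not, unless $\mathsf{coNP}\subseteq\mathsf{NP}/\mathsf{poly}$. Their lower bound passes to planar digraphs by replacing every edge with two opposite arcs, but this says nothing about DAGs. To our knowledge, the smallest kernel available for planar DAGs has size $2^{\Oh(k\log k)}$ and follows from the running time in~\cite{PSW}. The existence of a polynomial kernel was open even for upward planar digraphs.

\paragraph*{Our contribution.} We settle this question positively, on every surface and with polynomial dependency on the genus.

\begin{theorem}\label{thm:main}
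Given an instance of \DP{} with $k$ pairs on a DAG, together with an embedding of Euler genus $g$, one can compute in deterministic polynomial time an equivalent instance of size $(k+g)^{\Oh(1)}$ on a planar DAG.
\end{theorem}

For fixed $g$ the embedding need not be supplied, as it can be found in linear time~\cite{Mohar}. Under standard assumptions, the theorem fails without acyclicity~\cite{WZ}, without the dependency on the genus~\cite{Slivkins}, and for arc-disjoint paths, which give a $\mathsf{W}[1]$-hard problem on planar DAGs~\cite{Chitnis}. The degree of our polynomial is large and we do not try to optimize it.

We derive Theorem~\ref{thm:main} from a statement in which the pairs are not known in advance. A \emph{request} on a vertex set $T$ is a set $R\subseteq T\times T$. It is \emph{routable} if there are vertex-disjoint directed paths, one from $s$ to $t$ for each $(s,t)\in R$. One-vertex paths are allowed.

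\begin{theorem}\label{thm:sketch}
Given a DAG embedded with Euler genus $g$ and a set $T$ of $k$ vertices, one can compute in deterministic polynomial time a CNF formula of size $(k+g)^{\Oh(1)}$, whose variables include $x_{st}$ for all $s,t\in T$, with the following property. A request $R$ on $T$ is routable if and only if the formula has a satisfying assignment in which $x_{st}$ is true exactly for $(s,t)\in R$.
\end{theorem}

Thus the answers to all $2^{\Theta(k\log k)}$ meaningful requests fit into polynomially many bits. This lets us tolerate a few arcs that violate acyclicity or the embedding.

\begin{corollary}\label{cor:fas}
\DP{} has a kernel of size $(k+g+|F|)^{\Oh(1)}$ on digraphs $D$ given with an arc set $F$ such that $D-F$ is acyclic, and with an embedding of $D-F$ of Euler genus $g$. On planar digraphs, it has a polynomial kernel parameterized by $k$ plus the minimum size of a feedback arc set.
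\end{corollary}

\paragraph*{Other related work.} For undirected planar graphs there is a kernel polynomial in $k$ plus the treewidth~\cite{WZ}. Cho, Oh, and Wiederrecht~\cite{COW} recently extended it to surfaces, and without the treewidth parameter they obtain size $2^{\Oh(k+g)}$. A kernel polynomial in $k$ alone is known for split graphs~\cite{HHLS}. Sheng and Xiao~\cite{SX} gave a polynomial kernel for \textsc{Directed Feedback Vertex Set} on planar digraphs. Like ours, it compresses distances in a dual graph and returns to the original problem through satisfiability.

The sparsifiers of Kratsch and Wahlstr\"om~\cite{KW}, improved for DAGs by He, Li, and Wahlstr\"om~\cite{HLW}, have polynomial size and preserve which \emph{sets} of terminals can be linked to each other. They do not preserve which terminal is joined to which.

\section{Techniques}

Finding disjoint paths between two sets of vertices is a flow problem, so the difficulty lies in controlling the pairing. Following Schrijver~\cite{Schrijver}, one controls it on planar graphs by guessing the topological type of a solution and testing that type in polynomial time. A kernel cannot afford to list the types, and must describe the feasible ones succinctly.

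We first cut the DAG into $\Oh(k+g)$ single vertices and annuli, called \emph{tubes}. The tubes are glued along intervals of arcs, called \emph{bundles}. In an annulus, the pairing realized by a flow is determined by its winding number~\cite{CS}. Restricting this number to a few candidates is an ingredient of the algorithms in~\cite{CMPP,PSW}, and we do the same in Lemma~\ref{lem:winding}. The type of a solution then consists of a winding number for each tube and the number of paths in each bundle.

By planar duality~\cite{Hassin,KNK}, flows in a tube correspond to potentials on its faces. This turns the feasibility of a type into a system of implications of the form ``if at most $c$ paths pass to the left of position $u$ in one bundle, then at most $c'$ paths pass to the left of position $v$ in another''. We would like to mark a few positions and keep only the constraints between them. The obstacle is the following.
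\begin{quote}
A chain of implications can follow exponentially many routes through the tubes. Its effect depends on how many paths cross its route, so we cannot just keep the shortest chain between two positions.
\end{quote}

If the constraint transmitted along a route is sensitive to only a few positions, we can mark all of them and break every chain that takes this route. It remains to handle \emph{wide} routes, all parts of which are sensitive to many positions. Our main observation is that they are scarce.
\begin{quote}
Two wide routes that enter a common part from different sides cannot leave it in the opposite order. Hence the number of wide routes grows only linearly with their length.
\end{quote}
The first statement comes from the exchange, or Monge, inequality for crossing shortest paths; see, e.g.,~\cite{FR}. The second follows by a count familiar from the study of special factors of words~\cite{Cassaigne}. After marking, every chain that cannot be broken stays on a wide route, and we can afford to store the distances along all of those.

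\paragraph*{Organization of the proof.} Section~\ref{sec:tubes} constructs the tubes and describes their flows by inequalities. In Section~\ref{sec:routes} we bound the number of wide routes (Proposition~\ref{prop:count}) and choose the marks. In Section~\ref{sec:cert} we prove that the inequalities between the marks suffice (Proposition~\ref{prop:cert}) and finish the construction.

\section{Preliminaries}

We write $n$ for the total number of vertices and arcs of the input digraph. All paths in digraphs are directed.

\paragraph{Embeddings.} An embedding is given by a rotation system with signatures~\cite{MT}. Thickening the vertices to discs and the arcs to bands gives the \emph{ribbon surface}, whose boundary components are the faces. The Euler genus $g$ is summed over the connected components, so the sets of vertices, arcs, and faces satisfy $|V|-|A|+|F|\ge 2-g$. Deleting vertices and attaching pendant arcs do not increase $g$. An \emph{angle} is the sector between two consecutive arcs at a vertex. Every angle belongs to one face, and a vertex of degree one has one angle.

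\subsection{Basic facts}

By a \emph{disc} we mean a closed disc, possibly with finitely many boundary points removed.

\begin{lemma}[Exchange inequality]\label{lem:exchange}
Let $d$ be the distance function of a strongly connected digraph with nonnegative integer costs, drawn in a disc without crossings. If nodes $x,x',y,y'$ lie on the boundary in this cyclic order, then
\[ d(x,y')+d(x',y)\le d(x,y)+d(x',y'). \]
\end{lemma}
\begin{proof}
A shortest $(x,y)$-path and a shortest $(x',y')$-path share a node. Swap their remainders there.
\end{proof}

We use the following criterion of Aspvall, Plass, and Tarjan~\cite{APT}. A finite system of implications between literals, closed under contraposition, is satisfiable unless some literal and its negation are reachable from each other by chains of implications. We also need a theorem of Frank and Tardos.

\begin{theorem}[\cite{FT}]\label{thm:FT}
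Given $a\in\mathbb{Q}^r$ and a positive integer $M$, one can compute in polynomial time a vector $a'\in\mathbb{Z}^r$ with $\|a'\|_\infty\le 2^{4r^3}M^{r(r+2)}$ such that $a\cdot x$ and $a'\cdot x$ have the same sign for every $x\in\mathbb{Z}^r$ with $\|x\|_1<M$.
\end{theorem}

\subsection{Nice instances}

\begin{definition}
An embedded DAG is \emph{nice} if all its sources and sinks have degree one. They are its \emph{terminals}.
\end{definition}

\begin{lemma}\label{lem:nice}
It suffices to prove Theorem~\ref{thm:sketch} for nice DAGs with $k$ sources and $k$ sinks, and for requests that consist of source--sink pairs.
\end{lemma}
\begin{proof}
For every $t\in T$ add new vertices $t^+,t^-$ and pendant arcs $(t^+,t)$ and $(t,t^-)$. Delete every vertex that lies on no path from a new source to a new sink. The result is nice. A request $R$ is routable in the old DAG if and only if $\{(s^+,t^-):(s,t)\in R\}$ is routable in the new one.
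\end{proof}

From now on $D$ is such a nice DAG, $k\ge 1$, and $h=k+g$.

\section{Tubes}\label{sec:tubes}

\subsection{The decomposition}

\begin{definition}[Tube]
A \emph{tube} is a nonempty DAG drawn without crossings in an annulus, whose boundary circles are called the bottom and the top. The drawing meets the boundary only in vertices of degree one, called \emph{pins}. The bottom pins are sources and the top pins are sinks. Every other vertex has both entering and leaving arcs, and its entering arcs are consecutive. A \emph{bundle} is a nonempty interval of consecutive pins on one circle.
\end{definition}

\begin{proposition}\label{prop:decomp}
In polynomial time one can decompose a subdivision of $D$ into $\Oh(h)$ tubes and $\Oh(h)$ \emph{special} vertices, which include the terminals, so that the following hold.
\begin{enumerate}[nosep]
\item The pins of the tubes are partitioned into $\Oh(h)$ bundles in total.
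\item Each bundle either has all its pins joined by arcs to one special vertex, or is identified with a bundle of another tube. Such an identification matches a top bundle with a bottom bundle and preserves or reverses the order of pins. There are no other connections.
\item The tubes and special vertices can be linearly ordered so that every connection leads forward.
\end{enumerate}
\end{proposition}
\begin{proof}
We start with an angle count that is standard in upward planarity~\cite{BDLM}. An angle is a \emph{switch} if its two arcs both enter or both leave the vertex, and is \emph{flat} otherwise. Let $\fl(v)$ be the number of flat angles at a vertex $v$ and $\sw(f)$ the number of switches of a face $f$. Both numbers are even. We have $\fl(v)=0$ for terminals and $\fl(v)\ge2$ otherwise, and acyclicity gives $\sw(f)\ge 2$. There are $2|A|$ angles, so Euler's formula yields
\begin{equation}\label{eq:euler}
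\sum_{v\text{ non-terminal}}(\fl(v)-2)+\sum_f(\sw(f)-2)\le 4k+2g .
\end{equation}

A face with exactly two switches is bounded by two directed paths with common ends. Call its two switches \emph{good}. A vertex is \emph{regular} if it has exactly two flat angles and all its other angles are good. The remaining vertices are special. Cut the rotation of each non-terminal special vertex at every angle that is not good. This splits its arcs into \emph{in-fans} and \emph{out-fans}. The only arc of a terminal is a fan as well.

Since $x\le 2(x-2)$ for $x\ge4$, inequality~\eqref{eq:euler} leaves $\Oh(h)$ switches that are not good and $\Oh(h)$ flat angles at vertices with $\fl(v)>2$. Any other non-terminal special vertex has two flat angles and a switch that is not good. Hence there are $\Oh(h)$ special vertices and fans.

Fix a topological order $v_1,v_2,\dots$ of $D$. Cut the ribbon surface across every arc that leaves $\{v_1,\dots,v_i\}$, and let $\Sigma_i$ be the part containing these vertices. Each boundary component of $\Sigma_i$ that carries a cut arranges its cut arcs in a cyclic sequence, which we call a \emph{front}. Suppose that two arcs entering $v_i$ form a good angle. The rest of that face uses only earlier vertices, so it is a piece of the boundary of $\Sigma_{i-1}$ that joins the facing sides of the two arcs and contains no cut. Therefore the fronts change as follows when we pass from $\Sigma_{i-1}$ to $\Sigma_i$.
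\begin{itemize}
\item If $v_i$ is regular, its entering arcs form an interval of one front. This interval is replaced with the leaving arcs, in the order given by the rotation.
\item If $v_i$ is special, each of its in-fans is an interval of a front. We say that the fronts containing these fans \emph{end} at $v_i$. Removing the in-fans from them leaves some intervals, at most as many as there are in-fans. These leftover intervals and the out-fans of $v_i$ are concatenated, in some order and directions, into fronts that \emph{begin} at $v_i$. Other fronts do not change.
\end{itemize}
Follow a front from its beginning to its end and draw the successive replacements on an annulus, from the bottom to the top. This gives a tube. Its pins subdivide the arcs of the first and of the last state of the front. The bundles correspond to the fans and the leftover intervals, so there are $\Oh(h)$ bundles and $\Oh(h)$ tubes. To get the third property, order the special vertices topologically and put each tube just before the vertex at which its front ends.
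\end{proof}

We treat two identified bundles as one bundle, \emph{shared} by two tubes. By the third property a path of $D$ traverses each tube at most once.

\subsection{Flows and potentials}

A \emph{flow of value $m$} in a tube is a set of $m$ vertex-disjoint paths from the bottom to the top. We call $m\in\{0,\dots,k\}$ \emph{admissible} for the tube if such a flow exists. The admissible values are found by a maximum flow computation.

A \emph{strip} is the universal cover of a tube, drawn as an infinite horizontal band with the bottom below. There are two ways to choose which direction is right, so every tube has two strips, which are \emph{mirror images}. Let $\tau$ be the deck translation by one turn to the right. Fix a bottom-to-top path of the tube. Its lifts cut the strip into \emph{periods}.

A \emph{port} is a lift of a bundle. A port with $N$ pins has \emph{gaps} $0,\dots,N$, where gap $u$ is a boundary point with exactly $u$ pins of the port on its left. Gaps $0$ and $N$ are placed immediately next to the outermost pins, so different ports occupy disjoint boundary segments.

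\begin{definition}[Dual network]
The nodes of the \emph{dual network} of a strip are its faces and gaps. It has the following arcs:
\begin{itemize}[nosep]
\item arcs of cost $0$ in both directions between each gap and its face;
\item for each arc of the strip, an arc of cost $1$ from the face on its left to the face on its right, and an arc of cost $0$ in the opposite direction;
\item for each vertex that is not a pin, an arc of cost $1$ from the face at its left flat angle to the face at its right flat angle, drawn through the vertex.
\end{itemize}
We write $d$ for the distance in this network.
\end{definition}

The network is strongly connected and is drawn without crossings. Mirroring the strip reverses all its arcs. A \emph{potential of value $m$} is an integer function $\varphi$ on its nodes such that $\varphi(\tau x)=\varphi(x)+m$ and $\varphi(y)-\varphi(x)\le d(x,y)$ for all $x,y$.

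\begin{lemma}\label{lem:potential}
Flows of value $m$ correspond to potentials of value $m$, taken up to an additive constant. An arc is used exactly when the potential on its right exceeds the potential on its left. A used bottom pin and a used top pin of the strip lie on the same lifted path if and only if the potentials on their left are equal.
\end{lemma}
\begin{proof}
The empty flow gives a constant potential. The lifted paths of a nonempty flow are disjoint and each separates the strip, so we can number them from left to right by consecutive integers. Assign to each node the number of the first path on its right. This is a potential of value $m$ with the stated properties.

Conversely, a potential increases by $0$ or $1$ across every arc, which defines a $\tau$-invariant set of used arcs. Consider a vertex that is not a pin. The number of its used entering arcs and the number of its used leaving arcs both equal the difference of the potential between its two flat angles, which is at most one. As the tube is acyclic, the used arcs form disjoint bottom-to-top paths. There are $m$ of them, because the potential grows by $m$ in one turn along the bottom.
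\end{proof}

\subsection{Steps}

A \emph{step} is an ordered pair $(p,q)$ of ports of one strip, considered up to translating both by $\tau$. Its \emph{mirror step} is $(\bar q,\bar p)$, where the bar denotes the corresponding port of the mirror strip. A strip has infinitely many steps, but few of them matter.

\begin{proposition}\label{prop:steps}
In polynomial time one can compute a set $\St$ of $h^{\Oh(1)}$ steps with the following properties. It contains all steps $(p,p)$, it is closed under taking mirror steps, and the ports of each of its steps are $n^{\Oh(1)}$ periods apart. Moreover, let $m$ be admissible for a tube, and let $\varphi$ be an integer function on the gaps of one of its strips with $\varphi(\tau x)=\varphi(x)+m$. Then $\varphi$ extends to a potential if and only if
\begin{equation}\label{eq:step}
\varphi(y)-\varphi(x)\le d(x,y)
\end{equation}
holds for every step $(p,q)\in\St$ of this strip, every gap $x$ of $p$, and every gap $y$ of $q$.
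\end{proposition}
\begin{proof}
Necessity is clear for any $\St$. Suppose that~\eqref{eq:step} holds for \emph{all} pairs of gaps. Then $z\mapsto\min_x(\varphi(x)+d(x,z))$, with $x$ ranging over the gaps, is a potential extending $\varphi$. The minimum exists because every term is at least $\varphi(y)-d(z,y)$ for any fixed gap $y$.

It therefore suffices to choose $\St$ so that for all gaps $x,y$ and every admissible $m$, the function
\[ f_{x,y}(j)=d(x,\tau^jy)-jm \]
is minimized by some $j$ for which the ports of $x$ and $\tau^jy$ form a step of $\St$. Indeed, inequality~\eqref{eq:step} for such a minimizer implies it for all translates of $y$.

Fix a strip and an admissible $m$. Project the dual network to the annulus. Decrease by $m$ the cost of each arc that moves to the next period on the right, and increase by $m$ the cost of each arc that moves to the next period on the left. No negative cycle arises, since a potential of value $m$ exists. Hence the minimum of $f_{x,y}$ is attained by the lift of a simple path, and can be found in polynomial time.

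Suppose that $x$ and $y$ lie on the same boundary line. The lift of a simple path is disjoint from its translates. Its ends therefore cannot interleave with theirs, so it ends between $\tau^{-1}x$ and $\tau x$. We put in $\St$ all steps that contain such a pair of gaps.

Now suppose that they lie on opposite lines, and define
\[ \delta(x,y)=d(x,\tau y)-d(x,y)=d(\tau^{-1}x,y)-d(x,y). \]
By Lemma~\ref{lem:exchange}, the first expression does not increase when $x$ moves right, and the second does not decrease when $y$ moves right. Choose one gap $x_0$ on the line of $x$ and one gap $y_0$ on the line of $y$ so that $j=0$ minimizes $f_{x_0,y_0}$. Then $\delta(x_0,\tau^{-1}y_0)\le m\le\delta(x_0,y_0)$. After a translation we may assume $x_0\le x\le\tau x_0$ in the left-to-right order. We get
\[
\delta(x,y)\ge\delta(\tau x_0,\tau y_0)\ge m\ \text{ for }y\ge\tau y_0,
\qquad
\delta(x,y)\le\delta(x_0,\tau^{-1}y_0)\le m\ \text{ for }y\le\tau^{-1}y_0 .
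\]
So $f_{x,y}$ has a minimizer with $\tau^{-1}y_0\le\tau^jy\le\tau^2y_0$. We put in $\St$ all steps that contain a gap between $x_0$ and $\tau x_0$ followed by a gap in this range.

A tube with $b$ bundles contributes $\Oh(b^2)$ steps for each of at most $k+1$ values of $m$. Finally we add all mirror steps.
\end{proof}

\section{Counting wide routes}\label{sec:routes}

\subsection{Patches and corners}

An \emph{oriented bundle} is a bundle with a choice of its left end, and $\bar\sigma$ denotes the oriented bundle opposite to $\sigma$. Every port determines an oriented bundle.

Start with a strip. Along each of its ports that comes from a shared bundle, glue a fresh strip of the other tube, choosing the mirror image in which left and right agree and identifying the corresponding gaps. Repeat this indefinitely with the new strips. We call the resulting tree of strips the \emph{unfolding}. Its structure as seen from a port depends only on the oriented bundle of that port, and we do not distinguish configurations that differ by such an isomorphism.

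A \emph{patch} $\Delta$ is a finite connected union of strips of the unfolding. We write $d_\Delta$ for the distance in the union of their dual networks. A patch is a disc. A port is \emph{free} in $\Delta$ if it belongs to only one strip of $\Delta$. A clockwise tour of the boundary passes every free top port from left to right, and every free bottom port from right to left.

The \emph{matrix} of ports $p,q$ in $\Delta$ has entries $C(u,v)=d_\Delta(u,v)$, where $u$ is a gap of $p$ and $v$ is a gap of $q$. Moving left along a port is free of cost, so $C$ is nonincreasing in $u$ and nondecreasing in $v$. In particular, $\min C$ is attained at the last gap of $p$ and the first gap of $q$.

\begin{definition}[Corner]
A pair $(u,v)$ is a \emph{corner} of $C$ if $C(u',v)>C(u,v)$ for all $u'<u$ and $C(u,v')>C(u,v)$ for all $v'>v$. Its \emph{value} is $C(u,v)$.
\end{definition}

Monotonicity gives two simple facts.

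\begin{observation}\label{obs:corner}
Every pair $(u,v)$ is \emph{dominated} by a corner, that is, there is a corner $(u',v')$ of value $C(u,v)$ with $u'\le u$ and $v'\ge v$. The corners of a fixed value $t$ can be listed as $(u_1,v_1),\dots,(u_r,v_r)$ with both coordinates strictly increasing, and then $C(u_j,v_{j+1})\ge t+1$.
\end{observation}

Two ports that face the same way have few corners of small value.

\begin{lemma}\label{lem:sameside}
Let $p,q$ be distinct free ports of a patch, both top or both bottom, and let $C$ be their matrix. For every $t\ge\min C$ there are at most $t-\min C+1$ corners of value $t$.
\end{lemma}
\begin{proof}
List these corners as in Observation~\ref{obs:corner}. The gaps $u_j,u_{j+1},v_1,v_{j+1}$ appear on the boundary in this cyclic order. Lemma~\ref{lem:exchange} gives
\[ C(u_j,v_{j+1})+C(u_{j+1},v_1)\le C(u_j,v_1)+t , \]
and thus $C(u_{j+1},v_1)<C(u_j,v_1)$. This decreasing sequence starts at $t$ and stays at least $\min C$.
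\end{proof}

\subsection{Wide routes do not cross}

A \emph{route} of length $\ell\ge0$ is a sequence $\rho=(p_0,\dots,p_\ell)$ of ports of the unfolding in which every $(p_{i-1},p_i)$ is a step from $\St$. We require that either all these steps go from the bottom to the top of their strips, or all go from the top to the bottom. The route is then \emph{ascending} or \emph{descending}, respectively. A \emph{subroute} is a contiguous subsequence. Let $L$ be the number of tubes. The third property in Proposition~\ref{prop:decomp} implies the following.

\begin{observation}\label{obs:route}
A route has length at most $L$, and its ports come from pairwise distinct bundles.
\end{observation}

For $\ell\ge1$, let $\Delta_\rho$ be the patch formed by the $\ell$ strips of the steps of $\rho$, and let $C_\rho$ be the matrix of $p_0,p_\ell$ in $\Delta_\rho$. For a single step, let $\mu(p,q)$ be the minimum of its matrix, and put $\mu(\rho)=\sum_i\mu(p_{i-1},p_i)$. A path from $p_0$ to $p_\ell$ has to traverse each of the strips, so
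\begin{equation}\label{eq:mu}
\min C_\rho\ge\mu(\rho).
\end{equation}

\begin{definition}[Wide route]
Let $B=(L+1)k$. A corner of $C_\rho$ is \emph{cheap} if its value is at most $\mu(\rho)+B$. A route of positive length is \emph{rich} if it has at least $2B+2$ cheap corners of the same value. A route is \emph{wide} if all its subroutes of positive length are rich.
\end{definition}

In particular, routes of length zero are wide. By~\eqref{eq:mu}, a route of positive length that is not rich has at most $(B+1)(2B+1)$ cheap corners.

\begin{lemma}\label{lem:cross}
Let $\pi$ be a route, and let $a\ne a'$ and $b\ne b'$ be ports such that $a\pi b$, $a\pi b'$, $a'\pi b$, and $a'\pi b'$ are routes. Then these four routes are not all rich.
\end{lemma}
\begin{proof}
The ports $a,a'$ lie on one boundary line of one strip, and so do $b,b'$. Hence the four routes have the same patch $\Delta$. Assume that $a$ is left of $a'$ and $b$ is left of $b'$. Suppose that $a\pi b'$ has a cheap corner $(u,v)$, and let $(u_1,v_1),\dots,(u_r,v_r)$ be cheap corners of $a'\pi b$ of a common value $t$, in increasing order. We show that $r\le 2B+1$.

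The gap $u$ is left of $u_j$, while $v_{j+1}$ is right of $v_j$. By Lemma~\ref{lem:exchange} and Observation~\ref{obs:corner},
\[ d_\Delta(u,v_{j+1})+t\ \ge\ d_\Delta(u,v_j)+d_\Delta(u_j,v_{j+1})\ \ge\ d_\Delta(u,v_j)+t+1 . \]
Together with~\eqref{eq:mu}, this gives $d_\Delta(u,v_r)\ge\mu(a\pi b)+r-1$. Next, $u$ is left of $u_r$ and $v$ is right of $v_r$, so another exchange yields
\begin{align*}
\mu(a\pi b)+r-1+\mu(a'\pi b')&\le d_\Delta(u,v_r)+d_\Delta(u_r,v)\\
&\le d_\Delta(u,v)+t\ \le\ \mu(a\pi b')+\mu(a'\pi b)+2B .
\end{align*}
The terms with $\mu$ on the two sides are sums over the same steps. They cancel, leaving $r-1\le2B$.
\end{proof}

\begin{proposition}\label{prop:count}
There are $h^{\Oh(1)}$ wide routes, and they can be listed in polynomial time.
\end{proposition}
\begin{proof}
Fix one of the two directions, and let $W_\ell$ be the number of wide routes of length $\ell$ in this direction. Clearly $W_0=\Oh(h)$ and $W_1\le|\St|$. Let $\ell\ge1$. Every wide route of length $\ell+1$ has the form $\lambda\rho$, where $\lambda$ is a step and $\rho$ is a wide route of length $\ell$.

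For two distinct steps $\lambda,\lambda'$, there is at most one $\rho$ of length $\ell$ such that both $\lambda\rho$ and $\lambda'\rho$ are wide. Indeed, two such routes would begin in the same oriented bundle, so we could start them at the same port. Let $\pi$ be their longest common prefix and $b\ne b'$ their next ports. Let $a\ne a'$ be the ports prepended by $\lambda$ and $\lambda'$. All four routes of Lemma~\ref{lem:cross} would be subroutes of wide routes, a contradiction.

If $\rho$ has $e(\rho)$ wide extensions of this form, then $e(\rho)\le1+\binom{e(\rho)}{2}$. Summing over $\rho$ gives $W_{\ell+1}\le W_\ell+|\St|^2$. The bound follows from Observation~\ref{obs:route}.

We list the wide routes by increasing length, which only requires computing matrices. Although the strips are infinite, the ports involved in each strip are $n^{\Oh(1)}$ periods apart, so the distances between them are $n^{\Oh(1)}$. Moving one period to the right costs at least one. Hence a shortest path stays within $n^{\Oh(1)}$ periods of these ports, and we can search in a network of polynomial size.
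\end{proof}

\subsection{Marking}

For a wide route $\rho$, let $\Delta^+_\rho$ be the patch of all strips that contain a port of $\rho$. Let $P(\rho)$ consist of the ports of $\rho$ and all ports joined to one of them by a step from $\St$, in either direction. We have $|P(\rho)|=h^{\Oh(1)}$, and the distances between these ports in any patch inside $\Delta^+_\rho$ can be computed as in the last proof.

Marks are placed on the gaps of bundles, so a mark applies to both orientations and to all ports of its bundle. To mark a corner means to mark both its gaps.
\begin{enumerate}[(M1)]
\item Mark the first and the last gap of every bundle.
\item For every route of positive length that is not rich and whose proper subroutes are all wide, mark its cheap corners.
\item For every wide route $\rho$, let $p$ be its highest port, and let $\Delta$ be $\Delta^+_\rho$ without the strip above $p$. For every $q\in P(\rho)$ that is not on $\rho$ and is a top port of a strip of $\Delta$, let $C$ be the matrix of $p,q$ in $\Delta$. Mark its corners of value at most $\min C+2k$. Do the same with the lowest port of $\rho$, the strip below it, and bottom ports $q$.
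\end{enumerate}
Each route in (M2) is a wide route with one step appended, and has at most $(B+1)(2B+1)$ cheap corners. In (M3), Lemma~\ref{lem:sameside} allows at most $(2k+1)^2$ corners per matrix. So Proposition~\ref{prop:count} gives the following.

\begin{observation}\label{obs:marks}
There are $h^{\Oh(1)}$ marked gaps, and they can be found in polynomial time.
\end{observation}

\section{Recovering a solution from the marks}\label{sec:cert}

\subsection{Profiles}

A \emph{profile} assigns a \emph{load} $m_\sigma\in\{0,\dots,k\}$ to every bundle $\sigma$ and an integer \emph{winding} $w_A$ to every tube $A$. We require that the bottom loads and the top loads of $A$ have the same sum $m_A$, and that $m_A$ is admissible. We write $m_p$ for the load of the bundle of a port $p$.

For every tube $A$ fix one of its strips, and in it a reference bottom port and a reference top port. A profile gives each port $p$ of this strip a \emph{level} $\eta(p)$. The reference ports have levels $0$ and $w_A$, respectively, and the port immediately to the right of $p$ has level $\eta(p)+m_p$. In the mirror strip we put $\eta(\bar p)=-\eta(p)-m_p$. The \emph{offset} of two ports of a strip is $\off(p,q)=\eta(q)-\eta(p)$, with the levels taken in that strip. As the strips of the unfolding form a tree, offsets extend uniquely to all pairs of its ports so that $\off(p,r)=\off(p,q)+\off(q,r)$.

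Suppose we have a flow in every tube, and the flows use the same pins on shared bundles. Let $\psi(\sigma,u)$ be the number of used pins to the left of gap $u$ in the oriented bundle $\sigma$. We also write $\psi(p,u)$ when $p$ is a port of $\sigma$. The flows \emph{realize} a profile if they use $m_\sigma$ pins of every bundle $\sigma$ and, in every strip, have a potential equal to $\eta(p)+\psi(p,u)$ at gap $u$ of each port $p$. By Lemma~\ref{lem:potential}, every such family of flows of values at most $k$ realizes exactly one profile.

By the same lemma, the profile determines the pairing inside each tube with $m_A>0$. Give the $i$-th used pin of a port $p$ the residue $\eta(p)+i-1$ modulo $m_A$. Then the flow joins each used bottom pin to the used top pin with the same residue. We say that a profile \emph{serves} a request $R$ if the following hold.
\begin{itemize}[nosep]
\item At every non-terminal special vertex, the total entering and leaving loads are equal and at most one.
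\item The bundle at a terminal has load one if the terminal occurs in $R$, and load zero otherwise.
\item Following the pairings above through the tubes and special vertices connects exactly the pairs of $R$.
\end{itemize}
These conditions depend only on the loads and the residues $w_A\bmod m_A$. Proposition~\ref{prop:decomp} now gives the next statement.

\begin{observation}\label{obs:serve}
A request is routable if and only if some realizable profile serves it.
\end{observation}

\begin{lemma}\label{lem:winding}
In polynomial time one can compute for every tube $A$ a set $\Omega_A$ of $h^{\Oh(1)}$ integers so that every routable request is served by a realizable profile with $w_A\in\Omega_A$ for all $A$.
\end{lemma}
\begin{proof}
Take a realizable profile that serves the request and flows that realize it. Consider a tube $A$ and its fixed strip. If $m_A=0$ then $w_A=0$, and we put $0$ in $\Omega_A$. Otherwise keep $\psi$ fixed and increase $w_A$ by $m_A$ as long as $\eta+\psi$ satisfies~\eqref{eq:step} on all steps from $\St$. By Proposition~\ref{prop:steps} the profile remains realizable, and it serves the same request.

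The process stops, because the difference of a potential between two fixed gaps is bounded. Only the inequalities of bottom-to-top steps get tighter. So for some such step $(p,q)\in\St$ and some gaps $u,v$, we end up with
\[ \off(p,q)+\psi(q,v)-\psi(p,u)>d(u,v)-m_A . \]
Thus $\off(p,q)\ge\mu(p,q)-2k$. Inequality~\eqref{eq:step} for the gaps attaining $\mu(p,q)$ gives $\off(p,q)\le\mu(p,q)+k$. On the other hand, $\off(p,q)$ differs by at most $k$ from $w_A+zm_A$, where the integer $z$ counts full turns and depends only on the step. It suffices to put in $\Omega_A$ all numbers $\mu(p,q)-zm+j$, for all such steps, $1\le m\le k$, and $|j|\le3k$.
\end{proof}

\subsection{Certificates}

\begin{definition}[Certificate]
A \emph{certificate} for a profile assigns an integer $\psi(\sigma,u)$ to every marked gap $u$ of every oriented bundle $\sigma$, subject to two conditions.
\begin{enumerate}
\item If $\sigma$ has $N$ pins, then $\psi(\sigma,\cdot)$ is nondecreasing, $\psi(\sigma,0)=0$, and $\psi(\bar\sigma,N-u)=m_\sigma-\psi(\sigma,u)$. In particular, $\psi(\sigma,N)=m_\sigma$.
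\item For every wide route $\rho$, all $p,q\in P(\rho)$, and all marked gaps $u$ of $p$ and $v$ of $q$,
\begin{equation}\label{eq:cert}
\off(p,q)+\psi(q,v)-\psi(p,u)\le d_{\Delta^+_\rho}(u,v).
\end{equation}
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:cert}
A profile is realizable if and only if it has a certificate.
\end{proposition}
\begin{proof}
Suppose that some flows realize the profile. Their potentials on the strips of a patch can be shifted by constants so that they agree along the glued ports. The left side of~\eqref{eq:cert} is then a difference of the combined potential, so it is at most the distance. Hence the restriction of $\psi$ to the marks is a certificate.

For the converse, fix a certificate $\psi$. We extend it to all gaps by solving a system of implications. For every oriented bundle $\sigma$ with $N$ pins, every gap $u$, and every integer $c$, introduce a literal $\lit{\sigma,u,c}$ with the intended meaning $\psi(\sigma,u)\le c$. Its negation is $\lit{\bar\sigma,N-u,m_\sigma-c-1}$. As before, a port may stand for its oriented bundle. For every step $(p,q)\in\St$ and all gaps $u$ of $p$ and $v$ of $q$, we impose
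\begin{equation}\label{eq:impl}
\lit{p,u,c}\Rightarrow\lit{q,v,c'}\qquad\text{whenever } c'\ge c+d(u,v)-\off(p,q),
\end{equation}
where $d$ is the distance in the strip of the step. Mirroring reverses distances, and $\off(\bar q,\bar p)=\off(p,q)+m_q-m_p$. So the mirror step supplies the contrapositive of~\eqref{eq:impl}.

Call $\lit{\sigma,u,c}$ \emph{confirmed} if $\psi(\sigma,y)\le c$ for some marked $y\ge u$, and \emph{refuted} if $\psi(\sigma,y)>c$ for some marked $y\le u$. Otherwise call it \emph{open}. No literal is both confirmed and refuted, and negation swaps these two classes. By (M1), an open literal has $0\le c<k$.

A chain of implications lifts, step by step, to a walk on the ports of the unfolding. Suppose that it leads from $\lit{p,u,c}$ to $\lit{q,v,c'}$ and all its steps lie in strips of a patch $\Delta$. Summing the conditions in~\eqref{eq:impl} gives
\begin{equation}\label{eq:chain}
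d_\Delta(u,v)\le\off(p,q)+c'-c .
\end{equation}

\begin{claim}\label{cl:block}
Let $\rho$ be a wide route, let $p,q\in P(\rho)$, and let $C$ be their matrix in a patch $\Delta\subseteq\Delta^+_\rho$. Suppose that a chain inside $\Delta$ leads from an open literal $\lit{p,u,c}$ to an open literal $\lit{q,v,c'}$. Then $C$ has a corner of value less than $\off(p,q)+k$ whose gaps are not both marked.
\end{claim}
\begin{proof}
Let $(u',v')$ be a corner dominating $(u,v)$. The bound on its value follows from~\eqref{eq:chain}. Suppose that both its gaps are marked. The first literal is not refuted, so $\psi(p,u')\le c$. By~\eqref{eq:cert} and~\eqref{eq:chain},
\[ \psi(q,v')\le c+C(u',v')-\off(p,q)\le c' . \]
Since $v'\ge v$, the last literal is confirmed, a contradiction.
\end{proof}

\begin{claim}\label{cl:confine}
The ports visited by a chain of open literals are exactly the ports of some wide route.
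\end{claim}
\begin{proof}
We use induction on the length of the chain. A single port is a wide route. Suppose that the ports visited so far are those of a wide route $\rho$, and that the next step, in a strip $S$, leads to a new port $q$. Then $q\in P(\rho)$. Assume that $q$ is a top port of $S$; the other case is symmetric. List the ports of $\rho$ as $p_0,\dots,p_\ell$ from the lowest to the highest.

\emph{Case 1: $S$ is not the strip above $p_\ell$.} After its last visit to $p_\ell$, the chain stays in the patch $\Delta$ of (M3). Let $C$ be the matrix of $p_\ell,q$ in $\Delta$. Inequality~\eqref{eq:cert} for the last gap of $p_\ell$ and the first gap of $q$ gives $\off(p_\ell,q)\le\min C+k$. By Claim~\ref{cl:block}, some corner of value less than $\min C+2k$ has an unmarked gap. This contradicts (M3), so this case does not occur.

\emph{Case 2: $S$ is the strip above $p_\ell$.} Put $p_{\ell+1}=q$. The chain has visited $p_0$ and later reaches $p_{\ell+1}$, so it makes every step $(p_i,p_{i+1})$. Hence $\rho'=(p_0,\dots,p_{\ell+1})$ is an ascending route. Suppose that it is not wide, and let $\pi=(p_i,\dots,p_j)$ be a shortest subroute of positive length that is not rich.

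Take the first visit to $p_j$ after a visit to $p_0$, and the last visit to $p_i$ before that. Between them the chain stays in $\Delta_\pi$. The route $\pi'=(p_i,\dots,p_{j-1})$ is wide, and we have $p_i,p_j\in P(\pi')$ and $\Delta_\pi\subseteq\Delta^+_{\pi'}$. So Claim~\ref{cl:block} applies to $C_\pi$.

Inequality~\eqref{eq:cert} for routes of length zero shows that $\off(p,p')\le\mu(p,p')+k$ for every step $(p,p')$ of $\pi$. Therefore $\off(p_i,p_j)+k\le\mu(\pi)+B$, and the corner given by Claim~\ref{cl:block} is cheap. This contradicts (M2). Thus $\rho'$ is wide.
\end{proof}

\begin{claim}\label{cl:noconflict}
No chain leads from a confirmed literal to a refuted one.
\end{claim}
\begin{proof}
Take a shortest such chain, from $\lit{p,u,c}$ to $\lit{q,v,c'}$. Its inner literals are open. Let $\rho$ be the wide route given for them by Claim~\ref{cl:confine}, or the route $(p)$ if there are none. Then $p,q\in P(\rho)$ and the whole chain lies in $\Delta^+_\rho$. Choose marked gaps $y\ge u$ and $y'\le v$ with $\psi(p,y)\le c$ and $\psi(q,y')>c'$. Monotonicity and~\eqref{eq:chain} give
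\[ d_{\Delta^+_\rho}(y,y')\le d_{\Delta^+_\rho}(u,v)\le\off(p,q)+c'-c<\off(p,q)+\psi(q,y')-\psi(p,y), \]
contrary to~\eqref{eq:cert}.
\end{proof}

Let $X$ consist of the confirmed literals and all literals reachable from them. If $X$ contained a literal and its negation, contraposition would give a chain forbidden by Claim~\ref{cl:noconflict}. So we can make the literals of $X$ true and their negations false. This satisfies every implication that involves one of them.

The remaining literals are open, so there are finitely many of them. No chain of open literals leads from a literal to its negation. Such a chain would visit ports of both $\sigma$ and $\bar\sigma$, which is impossible by Claim~\ref{cl:confine} and Observation~\ref{obs:route}. By the criterion of~\cite{APT}, our assignment extends to one that satisfies all implications.

Now define $\psi(\sigma,u)$, for every gap $u$, as the least $c$ for which $\lit{\sigma,u,c}$ is true. The steps $(p,p)$ ensure that the literal is true for all larger $c$ too. This function agrees with the certificate on the marks and satisfies $\psi(\bar\sigma,N-u)=m_\sigma-\psi(\sigma,u)$. By~\eqref{eq:impl}, the function $\eta+\psi$ satisfies~\eqref{eq:step} on all steps from $\St$. Proposition~\ref{prop:steps} and Lemma~\ref{lem:potential} turn it into a flow in every tube. The used pins are those at which $\psi$ increases, so these flows agree on shared bundles and realize the profile.
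\end{proof}

\subsection{Wrap-up: proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
By Lemma~\ref{lem:nice} we may assume that the DAG is nice. Compute the tubes, the set $\St$, the wide routes, the marks, and the sets $\Omega_A$. By Observation~\ref{obs:serve}, Lemma~\ref{lem:winding}, and Proposition~\ref{prop:cert}, a request is routable if and only if it is served by a profile that has a certificate and satisfies $w_A\in\Omega_A$ for all $A$.

We describe such a profile and its certificate by $h^{\Oh(1)}$ variables with values in $\{0,\dots,k\}$: the loads, the values of $\psi$ at the marks, and one indicator for each element of each $\Omega_A$. Levels and offsets are linear forms in these variables. Hence~\eqref{eq:cert} is a system of $h^{\Oh(1)}$ linear inequalities with integer coefficients, computable in polynomial time. Apply Theorem~\ref{thm:FT} to each inequality, treating its constant term as the coefficient of a variable equal to one. We get inequalities with $h^{\Oh(1)}$-bit coefficients that are equivalent to the old ones on the whole range of the variables.

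The other conditions on the profile and the certificate refer only to the following data:
\begin{itemize}[nosep]
\item the incidences, cyclic orders, and gluing directions of the bundles;
\item the order of the marks on each bundle;
\item the admissible values of each tube;
\item the residues of the elements of each $\Omega_A$ modulo $1,\dots,k$.
\end{itemize}
These take $h^{\Oh(1)}$ bits. We can therefore build a Boolean circuit of size $h^{\Oh(1)}$ that reads a request and the values of the variables and checks all the conditions. The standard translation of a circuit into CNF gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:sketch} to the set of at most $2k$ terminals and fix the variables $x_{st}$ according to the given pairs. The resulting formula has size $(k+g)^{\Oh(1)}$ and is satisfiable exactly when the instance has a solution. Since \DP{} is $\mathsf{NP}$-hard on planar DAGs~\cite{AGKS}, a polynomial-time reduction turns it into the required instance.
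\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fas}]
Apply Theorem~\ref{thm:sketch} to $D-F$, with $T$ consisting of the terminals and the ends of the arcs of $F$. A solution exists if and only if one can choose, for each pair, the sequence of arcs of $F$ used by its path, so that the segments before, between, and after these arcs have pairwise disjoint sets of ends and form a routable request in $D-F$. This is an $\mathsf{NP}$ question about a string of length $(k+g+|F|)^{\Oh(1)}$, and we conclude as above. In a planar digraph, a minimum feedback arc set can be computed in polynomial time~\cite{Frank}.
\end{proof}

\section{Conclusion}

We have shown that \DP{} has a kernel of size $(k+g)^{\Oh(1)}$ on DAGs of Euler genus~$g$. Our construction passes through a formula, so its output bears no resemblance to the input. Can one find a DAG of polynomial size, on the same surface, that has exactly the same routable requests? Another question concerns disjoint \emph{shortest} paths in undirected planar graphs, a fixed-parameter tractable generalization of the problem on planar DAGs~\cite{PSW}. There each pair is confined to its own DAG, and our proof does not decide whether a polynomial kernel exists.

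\end{document}
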